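\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmdrill}{Theorem \ref{drill}}
\newtheorem*{thmhomology}{Theorem \ref{homology}}
\newtheorem*{corslopes}{Corollary \ref{slopes}}
\newtheorem*{thmextend}{Theorem \ref{extend}}
\newtheorem*{thmclassify}{Theorem \ref{classify}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\HH}{\mathbf{H}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Fr}{\operatorname{Fr}}

\begin{document}

\title[Totally Geodesic Seifert Surfaces from Irregular Covers]{Totally Geodesic Seifert Surfaces from Irregular Covers of Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Seifert surface of negative Euler characteristic in the 3-sphere, orientable or not, can be re-embedded in an integral homology sphere, with all linking numbers unchanged, as a totally geodesic Seifert surface for a hyperbolic knot or link. Hence knots in homology spheres bound nonorientable totally geodesic Seifert surfaces of every genus at least two, and of every even slope. Every such surface also becomes totally geodesic in the 3-sphere itself once a suitable link is drilled from its complement. Finally, for knots in the 3-sphere, we prove a converse to the construction of Adams and Schoenfeld: a semifree totally geodesic Seifert surface that covers a rigid 2-orbifold is orientable, and the knot lies in one of two explicit families.
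\end{abstract}

\maketitle

\footnotetext[1]{2020 Mathematics Subject Classification 57K10; 57K32}

\section{Introduction}\label{S:intro}

A knot or link in a closed orientable 3-manifold is called hyperbolic when its complement carries a complete hyperbolic metric of finite volume. A surface in the complement is totally geodesic when, after an isotopy, its preimage in $\HH^3$ is a union of planes.

Adams and Schoenfeld \cite{AS} found the first hyperbolic knots with totally geodesic Seifert surfaces. Their knots have a symmetry group whose quotient turns the surface into a rigid 2-orbifold. Adams, Bennett, Davis, Jennings, Kloke, Perry and Schoenfeld \cite{ABD} extended the method and obtained nonorientable examples for links. They asked whether a knot can bound a nonorientable totally geodesic surface. Shapiro \cite{Shapiro} has since given examples of totally geodesic spanning surfaces in other 3-manifolds, and Le and Palmer \cite{LP} have ruled out totally geodesic surfaces for many small knots. We use the terms of \cite{ABD}, except that orientability is never assumed.

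\begin{defn}
A \textbf{Seifert surface} for a link is a compact connected surface $S$, orientable or not, whose boundary is the link. Let $X$ be the complement of an open regular neighborhood of $S$. Then $S$ is \textbf{free} if $X$ is a handlebody, \textbf{semifree} if $\partial X$ compresses in $X$, and \textbf{totally knotted} otherwise.
\end{defn}

\begin{defn}
A hyperbolic surface is \textbf{triangular} if it covers a rigid 2-orbifold. Equivalently, its group has finite index in the group generated by the reflections in the sides of a triangle.
\end{defn}

The examples of \cite{AS} and \cite{ABD} are triangular, and they come from regular covers of 3-orbifolds. In Section \ref{S:generating} we use irregular covers. These need no symmetry of the surface or of the link, and every surface can be reached.

\begin{thmdrill}
Let $S$ be a Seifert surface with $\chi(S)<0$ for a link $K$ in a closed orientable 3-manifold $Y$. There is a link $L$, disjoint from $S$, such that $Y-(K\cup L)$ is hyperbolic and $S$ is totally geodesic in it.
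\end{thmdrill}

In Section \ref{S:homology} we dispense with the extra components, at the price of replacing $S^3$ by a homology sphere. This is the main result.

\begin{thmhomology}
Let $S$ be a Seifert surface with $\chi(S)<0$ for a knot or link in $S^3$, and let $H$ be a regular neighborhood of $S$. There is an embedding of $H$ in an integral homology sphere $Y$ such that
\begin{enumerate}
\item $Y-\partial S$ is hyperbolic, and $S$ is totally geodesic in it;
\item any two disjoint closed curves in $H$ have the same linking number in $Y$ as in $S^3$.
\end{enumerate}
Infinitely many different complements $Y-\partial S$ arise in this way.
\end{thmhomology}

So the question of \cite{ABD} has a positive answer for knots in homology spheres, and being totally geodesic puts no restriction on the linking data of a Seifert surface.

\begin{corslopes}
Among hyperbolic knots in integral homology spheres, nonorientable totally geodesic Seifert surfaces occur with every genus $g\ge2$, and with every even boundary slope. Orientable ones occur with every Seifert matrix of positive size, and so with every Alexander polynomial.
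\end{corslopes}

The closest earlier results that we know concern closed surfaces or approximations. DeBlois \cite{DeBlois} built knots in rational homology spheres whose complements contain closed embedded totally geodesic surfaces. DeBlois, Gharagozlou and Hoffman \cite{DGH} found four such knots in $S^3$ by a computer search through irregular covers of prism orbifolds. Leininger \cite{Leininger} built knots in $S^3$ whose complements contain closed surfaces of arbitrarily small curvature.

In Section \ref{S:sphere} we show that $S^3$ behaves very differently. There, an irregular cover of a free surface is forced to be regular.

\begin{thmextend}
Let $S$ be a free totally geodesic Seifert surface for a hyperbolic knot $K\subset S^3$. Then every covering from $S$ to a hyperbolic 2-orbifold is regular, and its deck group extends to a group of orientation-preserving symmetries of $(S^3,K)$.
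\end{thmextend}

This leads to a classification. The knots $K(p,q;m)$ below are defined in Subsection \ref{SS:classify}.

\begin{thmclassify}
A hyperbolic knot in $S^3$ has a semifree triangular totally geodesic Seifert surface if and only if it is a pretzel knot $P(m,m,\dots,m)$ or one of the knots $K(p,q;m)$. Every such surface is orientable and free.
\end{thmclassify}

Section \ref{S:alternating} removes the word ``semifree'' for alternating knots.

We do not settle the question of \cite{ABD} for knots in $S^3$. Our results show that a nonorientable example there would have to be totally knotted or not triangular. Both possibilities remain open.

\section{Generating Totally Geodesic Seifert Surfaces from Irregular Covers}\label{S:generating}

\subsection{Background on $I$-Bundles over Triangles}\label{SS:bundle}

Let $\Delta=\Delta(p,q)$ be generated by the reflections $a,b,c$ in the sides of a hyperbolic triangle with angles $0,\pi/p,\pi/q$. Here $a$ and $b$ fix the ideal vertex, and $ac$ and $cb$ have orders $p$ and $q$. Write $\Delta^+$ for the orientation-preserving subgroup. Let $Q$ be $\HH^2$ with an invariant family of disjoint open horodisks removed from the parabolic points. Let $\Delta$ act on $Q\times[-1,1]$, with each reflection also reversing the second coordinate.

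The quotient $B$ is an orientable 3-orbifold with fundamental group $\Delta$, and its underlying space is a ball. The generators $a,b,c$ are meridians of singular edges of order 2. The boundary $\partial B$ is a sphere with four cone points. It is the union of a horizontal disk $Q/\Delta^+$, with cone points of orders $p$ and $q$, and a vertical disk with two cone points of order 2.

If $\Lambda\subset\Delta$ is torsion-free of index $d$, then $S=Q/\Lambda$ is a compact surface, and $H=(Q\times[-1,1])/\Lambda$ is the orientable $I$-bundle over $S$. We get a $d$-fold orbifold covering $H\to B$. A regular neighborhood of a copy of $S$ in any orientable 3-manifold is a copy of $H$.

Every compact connected surface $S$ with boundary and with $\chi(S)<0$ arises this way for $\Delta(2,3)$. Take an ideal triangulation of its interior, glue hyperbolic ideal triangles without shear, and subdivide each triangle into six. The index is $d=12|\chi(S)|$. We fix such a covering $H\to B$ for this section and the next.

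\begin{defn}
A \textbf{filling} is a compact connected orientable 3-orbifold $O$ with $\partial O=\partial B$, together with an orbifold covering $\pi:X\to O$ by a manifold, which restricts to $\partial H\to\partial B$ on the boundary. Links in $O$ are always disjoint from the boundary and the singular set.
\end{defn}

A second copy of $H\to B$ is a filling. Every filling gives a closed manifold $H\cup X$ in which $S$ is a Seifert surface.

\subsection{Making a Filling Hyperbolic}

Consider a compact orientable 3-manifold with a chosen family of disjoint annuli and tori in its boundary, called cusps. We call it \textbf{simple} if removing the cusps leaves a finite volume hyperbolic manifold with totally geodesic, possibly empty, boundary. We use three standard consequences of Thurston's hyperbolization theorem \cite{Morgan} and Mostow--Prasad rigidity.

\begin{itemize}
\item[(H1)] A manifold is simple exactly when its double along the non-cusp boundary is hyperbolic. The structure is then unique.
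\item[(H2)] If simple manifolds are glued along some of their geodesic boundary components by homeomorphisms, and the result is orientable, then it is simple.
\item[(H3)] Suppose that a simple manifold has closed geodesic boundary, and that a family of disjoint curves cuts this boundary into pieces of negative Euler characteristic. Then the manifold remains simple when annuli around these curves are added to the cusps.
\end{itemize}

The next lemma is the rigid orbifold argument of \cite{AS}, stated for irregular covers.

\begin{lem}\label{rigid}
Let $\pi:X\to O$ be a filling, and let $L$ be a possibly empty link in $O$. Suppose that the exterior $X'$ of $\pi^{-1}(L)$ is simple, with geodesic boundary $\partial H$. Then the complement of $\partial S\cup\pi^{-1}(L)$ in $H\cup X$ is hyperbolic, and $S$ is totally geodesic in it.
\end{lem}

\begin{proof}
By (H3), we may add the vertical annuli of $\partial H$ to the cusps of $X'$. The geodesic boundary is then the horizontal part of $\partial H$, which is the orientation double cover $\widetilde S$ of $S$.

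Let $O'$ be the exterior of $L$, and let $\widehat X$ be a finite cover of $X'$ that is regular over $O'$. Conjugation by $g\in\pi_1(O')$ is an automorphism of $\pi_1(\widehat X)$ induced by a cusp-preserving homeomorphism. By (H1), it is realized by a unique isometry of $\HH^3$. Thus the holonomy of $X'$ extends to $\pi_1(O')$.

The subgroup $\Delta^+\subset\pi_1(O')$ normalizes the group of a boundary component of $\widehat X$. It therefore acts on the corresponding plane as a Fuchsian group of finite coarea. Such an action of a triangle group is unique up to conjugacy. So, up to isotopy, the metric on $\widetilde S$ is pulled back from $\HH^2/\Lambda$, and the covering involution of $\widetilde S$ is an isometry.

Glue $X'$ to itself by this isometry. We obtain a hyperbolic metric on the required complement, in which $S$ is totally geodesic. The two boundary horocycles of a cusp annulus have the same length, so the horospherical annuli close up to tori and the metric is complete.
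\end{proof}

We now show that any filling can be made simple by drilling. The method of inserting complicated tangles along the dual graph of a triangulation is due to Myers \cite{Myers}. We need a version that works in a branched cover and keeps linking numbers zero.

\begin{lem}\label{chain}
Let $\pi:X\to O$ be a filling, and let $L$ be a possibly empty link in $O$. There is a link $U\subset O-L$ such that the exterior of $\pi^{-1}(L\cup U)$ is simple, with geodesic boundary $\partial H$. Moreover, each component of $U$ bounds an orientable surface that misses the other components and lies in a ball disjoint from $L$ and from the singular set.
\end{lem}

\begin{proof}
Take the exterior of $L$, and cone each boundary component to a point. Triangulate the result so that the singular set and the cone points are subcomplexes, and subdivide barycentrically. The lift of this triangulation to the coned-off exterior of $\pi^{-1}(L)$ is simplicial. Let $G$ be the dual graph downstairs. It misses the singular set.

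Let $V$ be the exterior of $\pi^{-1}(L\cup G)$ in $X$. As cusps take the tori around $\pi^{-1}(L)$ and a meridional annulus around each edge of $\pi^{-1}(G)$. We claim that $V$ is simple.

The manifold $V$ is a union of blocks $D_v$, one dual to each vertex $v$ of the lifted triangulation. A block is a ball if $v$ is an ordinary vertex, and is the product of the link of $v$ with an interval if $v$ is a cone point. Its boundary has a white face for each vertex of the link of $v$, a shaded face for each triangle of the link, and a rectangle for each edge of the link. The blocks are glued along the white faces, and the rectangles make up the cusp annuli.

By the Koebe--Andreev--Thurston theorem \cite[Chapter 13]{Thurston}, the link of $v$ is the nerve of a circle packing on a surface of constant curvature. The planes bounded by these circles, and by the circles through the corners of the interstices, give $D_v$ a hyperbolic structure. In it the white and shaded faces are geodesic and meet at right angles, and the rectangles are ideal vertices. A torus link contributes a cusp, and a link of higher genus contributes a closed geodesic boundary component. So the double of $D_v$ along its shaded faces, and along this closed component if there is one, is simple. By (H2) the double of $V$ is hyperbolic, and the claim follows from (H1).

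Now cut a regular neighborhood of $G$ along one meridian disk for each edge. This gives balls, each with four disks on its boundary. In each ball choose four disjoint arcs, one with both ends on each disk, so that the ends match across the disks. By \cite[Theorem 1.1]{Myers}, the arcs can be chosen so that their exterior is irreducible, boundary-irreducible, atoroidal and anannular, and hence simple. Close up each arc in its disk. Braiding the endpoints on the boundary sphere does not change the exterior, so we can arrange that these four closed curves have pairwise linking number zero.

Let $U$ consist of the curves formed by the arcs, together with the boundaries of the disks. By (H3), each tangle exterior is simple when the meridians of the arcs and the boundaries of the disks are made cusps. Its geodesic boundary then consists of four twice-punctured disks and one four-punctured sphere. The exterior of $\pi^{-1}(L\cup U)$ is obtained by gluing lifts of these pieces to each other and to $V$. It is simple by (H2).

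Finally, each closed-up arc bounds a surface in its ball that misses the other three arcs. Two such surfaces fit together to span a component of $U$. The boundary of a disk bounds that disk, tubed along an arc. Each of these surfaces lies in a neighborhood of two adjacent balls.
\end{proof}

\begin{thm}\label{drill}
Let $S$ be a Seifert surface with $\chi(S)<0$ for a link $K$ in a closed orientable 3-manifold $Y$. There is a link $L$, disjoint from $S$, such that $Y-(K\cup L)$ is hyperbolic and $S$ is totally geodesic in it.
\end{thm}

\begin{proof}
Write $Y=H\cup X_0$, and let $\pi:X\to O$ be any filling. Two compact connected orientable 3-manifolds with the same connected boundary differ by surgery on a link in the interior. This is the relative form of the Lickorish--Wallace theorem \cite{Lickorish}. So $X_0$ is obtained from $X$ by surgery on a link $J$.

By general position, $\pi$ embeds $J$ in the complement of the singular set. Apply Lemma \ref{chain} to $\pi(J)$. Since $\pi^{-1}(\pi(J)\cup U)$ contains $J$, its complement in $X$ is also the complement of a link $L$ in $X_0$. Lemma \ref{rigid} finishes the proof.
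\end{proof}

\section{Knots in Homology Spheres}\label{S:homology}

To avoid drilling, we must change $X$ by surgeries that are lifted from $O$. Such a surgery takes place in all $d$ sheets at once. We will show that, when the monodromy is large, its effect on homology can be confined to a single curve of our choice.

\subsection{A Filling with Alternating Monodromy}

Let $\Fr(O)$ denote the bundle of oriented orthonormal frames of $O$. It is a manifold, and $\Fr(X)\to\Fr(O)$ is an ordinary $d$-fold covering with the same monodromy as $X\to O$. The group $\pi_1(\Fr(O))$ is a central extension of $\pi_1(O)$, with kernel generated by the nontrivial loop in $SO(3)$. We use frames in order to keep track of the parity of framings.

\begin{lem}\label{perfect}
There is a filling $X\to O$ such that the underlying space of $O$ is a ball, the monodromy group is the alternating group $A_d$, and $\pi_1(\Fr(O))$ is perfect.
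\end{lem}

\begin{proof}
Let $Z=S^3/A_5$, where $A_5$ acts as the rotation group of the regular 4-simplex. The underlying space of $Z$ is $S^3$, and its local groups have order dividing 12. They therefore act freely on the twelve cosets of a subgroup of order 5. Taking $d/12$ copies of this action gives a homomorphism $\theta:A_5\to A_d$ for which all local groups act freely.

Start with $B$ and the monodromy of $H\to B$. The generators $a,b,c$ act as involutions without fixed points, and all such involutions are conjugate in $S_d$. Form the connected sum of $B$ with three copies of $Z$, in each case joining the edge with meridian $a$, $b$ or $c$ to an edge of order 2 in $Z$. The monodromy extends over each copy by a conjugate of $\theta$. Next take connected sums with further copies of $Z$ at nonsingular points, using enough conjugates of $\theta$ to generate the simple group $A_d$.

This gives a filling, since all local groups act freely. The group $\pi_1(O)$ is generated by quotients of $A_5$, because these contain $a$, $b$ and $c$. So it is perfect, and its monodromy group is exactly $A_d$. Some point of $O$ has local group $A_4$. The frame bundle of a ball around this point has the binary tetrahedral group as its fundamental group, and in that group the central element is a commutator. Hence $\pi_1(\Fr(O))$ is perfect.
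\end{proof}

Fix this filling. Write $P_g$ for the permutation matrix of $g$, with $P_ge_i=e_{g(i)}$. For $\sigma=(1\,2\,3)$ and $\tau=(1\,4\,5)$ we have
\begin{equation}\label{rankone}
(I-P_\tau)(I-P_\sigma)=(e_1-e_4)(e_1-e_3)^T.
\end{equation}
Since $A_d$ is 2-transitive, the integer span of the $P_g$ with $g\in A_d$ contains every matrix $(e_i-e_j)(e_k-e_l)^T$. It also contains $I$. So it contains every integer matrix whose row sums and column sums are all equal.

\begin{lem}\label{lifts}
Let $z_1,\dots,z_d\in H_1(\Fr(X))$ have sum zero. There is a loop in $\Fr(O)$ with trivial monodromy whose $d$ lifts represent $z_1,\dots,z_d$.
\end{lem}

\begin{proof}
Write $W=H_1(\Fr(X))$ and $G=\pi_1(\Fr(O))$, and let $N\subset G$ be the kernel of the monodromy. Taking the classes of the lifts defines a homomorphism $N\to W^d$. Conjugation in $G$ permutes the coordinates, so the image is invariant under $A_d$. Let $D$ be the subgroup of those $z\in W$ for which $(z,-z,0,\dots,0)$ lies in the image. It suffices to show that $D=W$.

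By \eqref{rankone} and 2-transitivity, the coordinates of any vector in the image are congruent modulo $D$. So we get a homomorphism $v:N\to W/D$ that is invariant under conjugation by $G$. Then $G/\ker v$ is a perfect central extension of $A_d$. As $d\ge12$, Schur's theorem \cite{Schur} says that it is $A_d$ or the nontrivial double cover of $A_d$. In both cases the preimage of $A_{d-1}$ is perfect.

This preimage is $\pi_1(\Fr(X))/\ker v$. The natural surjection $\pi_1(\Fr(X))\to W/D$ restricts to $v$ on $N$, so it factors through this perfect group. Hence $W/D=0$.
\end{proof}

\subsection{Controlling Linking Numbers}

Now suppose that $S\subset S^3$, and write $S^3=H\cup X_0$. As before, $X$ is obtained from $X_0$ by surgery on a framed link $J$. Let $E$ be the exterior of $J$ in $X_0$, so that $E$ lies in both $S^3$ and $X$. Choose a framed link $h\subset H$ whose components form a basis of $H_1(H)$, and let $n$ be the number of components of $h\cup J$. The \textbf{linking vector} of a curve in $E$ lists its linking numbers with these components. It identifies $H_1(E)$ with $\ZZ^n$.

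The last step of the next proof adapts the classical use of crossing changes to prescribe the linking matrix in a cover \cite{Rolfsen}.

\begin{lem}\label{matrix}
Let $x_1,\dots,x_m\in\ZZ^n$ and $\epsilon_1,\dots,\epsilon_m\in\{\pm1\}$. There is a framed link $\gamma^1\cup\dots\cup\gamma^m$ in $O$, each component having trivial monodromy, whose preimage can be isotoped in $X$ into $E$ so that the following hold in $S^3$.
\begin{enumerate}
\item The lifts $\gamma^j_1,\dots,\gamma^j_d$ of $\gamma^j$ have linking vectors $x_j,-x_j,0,\dots,0$.
\item Lifts of different components have linking number zero.
\item The linking matrix of the lifts of $\gamma^j$ is $\epsilon_jP_j$, where $P_j$ is the permutation matrix of an involution that fixes exactly one of $1$ and $2$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Linking vectors and parities.} We treat one component $\gamma$ at a time, and omit the index $j$. A framed knot determines a loop of frames, and every loop in $\Fr(O)$ is homotopic to one that arises this way. Choose $z\in H_1(\Fr(X))$ projecting to the class of $x$ in $H_1(X)$. Lemma \ref{lifts} gives a framed knot $\gamma$ whose lifts represent $z,-z,0,\dots,0$. Sliding over $J$ is an isotopy in $X$, and the framing curves of $J$ generate the kernel of $H_1(E)\to H_1(X)$. So after slides, $\gamma_1,\dots,\gamma_{d-1}$ have the linking vectors required in (1).

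Let $t\in H_1(\Fr(X))$ be the class of the nontrivial loop in $SO(3)$. It has order 2, since $X$ is parallelizable. Two framed knots in $E$ with the same linking vector have equal classes in $H_1(\Fr(X))$ if their framings have the same parity, and classes differing by $t$ otherwise. If the framings of $\gamma_1$ and $\gamma_2$ have the same parity, start again with the classes $z+t,-z,t,0,\dots,0$. We may therefore assume that these two framings have opposite parity.

Now reframe $\gamma$ so that its framing in the ball underlying $O$ is $\epsilon$. This adds the same integer to the framings of all the lifts.

\emph{Row sums.} Let $F$ be an orientable surface spanning $\gamma$ in the ball. Then $\pi^{-1}(F)$ spans the union of the lifts. Slide $\gamma_d$ over $J$, dragging the surface along, until the surface has algebraic intersection number zero with the core of each surgery solid torus. After tubing, the surface lies in $E$. So the linking vectors of the lifts sum to zero, and $\gamma_d$ has linking vector $0$.

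Do this for every $\gamma^j$. Let $A^{jk}$ be the $d\times d$ matrix of linking numbers between the lifts of $\gamma^j$ and those of $\gamma^k$, with framings on the diagonal when $j=k$. The $i$th row sum is the intersection number of a push-off of $\gamma^j_i$ with the preimage of the surface spanning $\gamma^k$. It can be computed in $O$, so it does not depend on $i$. Hence all row and column sums of $A^{jk}$ are equal, and those of $A^{jj}$ equal $\epsilon_j$.

\emph{Crossing changes.} Band $\gamma^j$ to a small meridian of $\gamma^k$ along a path in $O$. The path can have any monodromy $g\in A_d$, and its lifts can be pushed into $E$. This move preserves the linking vectors. If $j\ne k$, it changes $A^{jk}$ by $\pm P_g$. By the remark following \eqref{rankone}, we can make $A^{jk}=0$, which gives (2).

If $j=k$, the move changes $A=A^{jj}$ by $\pm(P_g+P_g^T)$. The entries of $A$ sum to $\epsilon_jd$, which is even. So $A$ has an even number of odd diagonal entries, and also an even number of even ones. Let $P_j$ be the matrix of an involution whose fixed points are the indices of the odd diagonal entries. It fixes exactly one of $1$ and $2$.

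The matrix $A'=A-\epsilon_jP_j$ is symmetric, with even diagonal and zero row sums. Its odd entries define a graph with even degrees. Orient this graph so that in-degree equals out-degree at each vertex. Let $C_{il}$ be $A'_{il}/2$, rounded up if $i\to l$ is an edge and down if $l\to i$ is an edge. Then $A'=C+C^T$, and $C$ has zero row and column sums. So $C$ is an integer combination of the $P_g$, and the moves can turn $A$ into $\epsilon_jP_j$.
\end{proof}

\begin{thm}\label{homology}
Let $S$ be a Seifert surface with $\chi(S)<0$ for a knot or link in $S^3$, and let $H$ be a regular neighborhood of $S$. There is an embedding of $H$ in an integral homology sphere $Y$ such that
\begin{enumerate}
\item $Y-\partial S$ is hyperbolic, and $S$ is totally geodesic in it;
\item any two disjoint closed curves in $H$ have the same linking number in $Y$ as in $S^3$.
\end{enumerate}
Infinitely many different complements $Y-\partial S$ arise in this way.
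\end{thm}

\begin{proof}
Let $\Theta$ be the linking matrix of $h\cup J$, and let $\Theta_0$ be the block belonging to $h$. Every symmetric integer matrix is a signed sum of matrices $xx^T$ with $x$ integral. So we can choose $x_j$ and $\epsilon_j$ with
\[
\Theta-\sum_j\epsilon_jx_jx_j^T=\begin{pmatrix}\Theta_0&0\\0&I\end{pmatrix}.
\]
Perform surgery on the link given by Lemma \ref{matrix}. Its components have trivial monodromy, so the covering extends, and we get a new filling $X_1\to O_1$. The manifold $H\cup X_1$ is obtained from $S^3$ by surgery on $J$ and all the lifts $\gamma^j_i$.

The linking matrix of the lifts is block diagonal, with unimodular blocks $\epsilon_jP_j=(\epsilon_jP_j)^{-1}$. Since $P_j$ fixes exactly one of $1$ and $2$, we have $(e_1-e_2)^TP_j(e_1-e_2)=1$. So surgery on the lifts alone gives a homology sphere, and in it the linking matrix of $h\cup J$ is the Schur complement
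\[
\Theta-\sum_j\epsilon_j\,x_j(e_1-e_2)^TP_j(e_1-e_2)x_j^T=\begin{pmatrix}\Theta_0&0\\0&I\end{pmatrix}.
\]
The remaining surgery on $J$ therefore gives a homology sphere in which $h$ has linking matrix $\Theta_0$. The change that surgery makes to the linking number of two curves in $H$ depends only on their classes in $H_1(H)$. Hence (2) holds in $H\cup X_1$.

Apply Lemma \ref{chain} to $X_1\to O_1$ with $L$ empty. Perform $1/N$ surgery on each component of $U$, using the longitude given by its spanning surface. These surfaces lift homeomorphically, so we get another filling $X_2\to O_2$. Each lifted component bounds a surface disjoint from $H$ and from the other components. So $Y=H\cup X_2$ is still a homology sphere satisfying (2).

For large $N$, Thurston's Dehn surgery theorem \cite{Thurston} shows that the double of $X_2$ is hyperbolic. Then (1) follows from (H1) and Lemma \ref{rigid}. By the same lemma, the complements $Y-\partial S$ are Dehn fillings of one fixed hyperbolic manifold. Their shortest geodesics have lengths tending to zero as $N\to\infty$, so infinitely many of them are distinct.
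\end{proof}

\begin{cor}\label{slopes}
Among hyperbolic knots in integral homology spheres, nonorientable totally geodesic Seifert surfaces occur with every genus $g\ge2$, and with every even boundary slope. Orientable ones occur with every Seifert matrix of positive size, and so with every Alexander polynomial.
\end{cor}

\begin{proof}
Slopes and Seifert matrices are given by linking numbers in $H$. A boundary connected sum of $g_+$ positive and $g_-$ negative unknotted M\"obius bands has genus $g_++g_-$ and slope $2(g_+-g_-)$. Every Seifert matrix is realized by a surface in $S^3$. Apply Theorem \ref{homology} to these surfaces.
\end{proof}

\section{Using the 3-Sphere to Rule Out Nonorientable Surfaces}\label{S:sphere}

The manifold $Y$ built above is an irregular cover of a closed orbifold, so it is not simply connected. We now show that this cannot be avoided for semifree surfaces, even if no orbifold covered by the knot complement is given in advance.

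\subsection{Hidden Symmetries of Free Surfaces}

Let $S$ be a totally geodesic Seifert surface for a hyperbolic knot $K\subset S^3$, and write $S^3-K=\HH^3/\Gamma$. Put a cusp at $\infty$, and take the vertical plane $\Pi$ over the real axis to be a lift of $S$. Let $\Lambda=\pi_1(S)$ be the stabilizer of $\Pi$ in $\Gamma$, and let $\mu\in\Gamma$ be the meridian fixing $\infty$. Each isometry of $\Pi$ extends uniquely to an orientation-preserving isometry of $\HH^3$, and we identify the two.

Suppose that $S$ covers a hyperbolic 2-orbifold $\Pi/\Lambda'$. The stabilizer $\Lambda'_\infty$ of $\infty$ consists of maps $z\mapsto\pm z+r$ with $r$ real. Put
\[
\Gamma_0=\langle\Lambda,\mu\rangle,\qquad\Gamma'=\langle\Lambda',\mu\rangle.
\]

\begin{lem}\label{cosets}
$\Gamma'=\Gamma_0\,\Lambda'_\infty$.
\end{lem}

\begin{proof}
The groups $\Lambda$ and $\Lambda'$ have the same parabolic fixed points. These form a single $\Lambda$-orbit, because $S$ has one cusp. Hence $\Lambda'=\Lambda\Lambda'_\infty$, and the set $\Gamma_0\Lambda'_\infty$ is closed under right multiplication by $\Lambda'$. Each $s\in\Lambda'_\infty$ satisfies $s\mu s^{-1}=\mu^{\pm1}$, so this set is also closed under right multiplication by $\mu^{\pm1}$.
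\end{proof}

The second half of the next proof is the argument that Neumann and Reid \cite{NR} use for hidden symmetries of knot complements.

\begin{thm}\label{extend}
Let $S$ be a free totally geodesic Seifert surface for a hyperbolic knot $K\subset S^3$. Then every covering from $S$ to a hyperbolic 2-orbifold is regular, and its deck group extends to a group of orientation-preserving symmetries of $(S^3,K)$.
\end{thm}

\begin{proof}
The knot exterior is the union of a handlebody and a neighborhood of $S\cup\partial N(K)$. The group of this neighborhood is generated by $\Lambda$ and $\mu$. So $\Gamma_0=\Gamma$, and $\Gamma'=\Gamma\Lambda'_\infty$.

It follows that every $\Gamma'$-conjugate of $\mu$ is a $\Gamma$-conjugate of $\mu^{\pm1}$. Since $S^3$ is simply connected, these conjugates generate $\Gamma$. Hence $\Gamma$ is normal in $\Gamma'$, and $\Lambda=\Lambda'\cap\Gamma$ is normal in $\Lambda'$. The group $\Lambda'/\Lambda\cong\Gamma'/\Gamma$ acts on $S^3-K$ by orientation-preserving isometries. It preserves the meridional slope, so the action extends to $S^3$.
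\end{proof}

If $S$ is triangular, then its triangle has exactly one ideal vertex, since $S$ has one cusp. So we may take $\Lambda'=\Delta(p,q)$, with $\Lambda'_\infty=\langle a,b\rangle$.

\begin{lem}\label{semifree}
A semifree triangular totally geodesic Seifert surface for a hyperbolic knot in $S^3$ is free.
\end{lem}

\begin{proof}
Write $S^3=H\cup X$, and let $H\to B$ be the covering of Subsection \ref{SS:bundle}. By Lemma \ref{cosets}, $\Gamma'$ permutes the planes in $\Gamma_0\Pi$, and it permutes the $\Gamma_0$-translates of a small horoball at $\infty$. Remove these horoballs from $\HH^3$ and cut along these planes. The boundary of the result is a $\Gamma'$-invariant surface $\Omega$, made of truncated planes and horospherical strips, and $\Omega/\Gamma_0=\partial H$.

The quotient $\Omega/\Gamma'$ has two parts. One is the quotient of a side of the truncated plane $\Pi$ by $\Delta^+$. The other is the quotient of the strip between $\Pi$ and $\mu\Pi$ by the half-turns $\mu a$ and $\mu b$. These are the horizontal and vertical parts of $\partial B$. So $\Omega/\Gamma_0\to\Omega/\Gamma'$ is the covering $\partial H\to\partial B$.

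A component $\Omega_0$ of $\Omega$ is a boundary component of the universal cover of $X$, and so it is planar. It is a regular cover of $\partial B$. The corresponding normal subgroup of $\pi_1(\partial B)$ is the kernel $N$ of $\pi_1(\partial H)\to\pi_1(X)$, which is nontrivial because $S$ is semifree. By Maskit's planarity theorem \cite{Maskit}, $N$ is normally generated by powers of disjoint essential simple closed curves in $\partial B$. On a sphere with four cone points there is room for only one such curve $\delta$. Let $k$ be its order modulo $N$.

Since $\pi_1(X)$ is torsion-free, each component of the preimage of $\delta$ in $\partial H$ covers $\delta$ exactly $k$ times. By Dehn's lemma these components bound disjoint disks in $X$. Let $W$ be a regular neighborhood of the union of $H$ and these disks. Then $H\to B$ extends to an orbifold covering $W\to B'$, where $B'$ is $B$ with a 2-handle attached along $\delta$ whose cocore has order $k$.

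Each component of $\partial B'$ is a sphere with at most three cone points, and so contains no essential simple closed curve. Apply the equivariant loop theorem \cite{MY} to a finite cover of $W$ that is regular over $B'$. It shows that $\partial W$ has no compressing disk in $W$. There is none outside $W$ either, because the curves we have compressed normally generate $N$ in $\pi_1(\partial H)$. As $W\subset S^3$, its boundary is therefore a union of spheres. These bound balls in $X$, so $X$ is a handlebody.
\end{proof}

\subsection{The Classification}\label{SS:classify}

Let $D$ be a disk in $S^3$, and regard a neighborhood of $D$ as a trivial tangle whose two strands cross $D$ once each. On the boundary sphere, give slope $1/0$ to $\partial D$, and slope $0/1$ to the boundary of the disk separating the strands. Fill the complementary ball with the rational tangle of slope $r/m$. The strands close up to a two-bridge link $C$ of determinant $|r|$. So $C$ is an unknot exactly when $|r|=1$, and a Hopf link exactly when $|r|=2$.

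If $r=1$, the preimage of $\partial D$ in the $n$-fold cyclic cover branched over $C$ is the $n$-strand pretzel link $P(m,\dots,m)$. For $n\ge3$ it is a knot exactly when $n$ and $m$ are odd.

If $r=2$, let $p,q\ge2$ be coprime. There is a $pq$-fold cyclic cover $S^3\to S^3$ branched to orders $p$ and $q$ over the two components of $C$. We write $K(p,q;m)$ for the preimage of $\partial D$, which is a knot.

\begin{thm}\label{classify}
A hyperbolic knot in $S^3$ has a semifree triangular totally geodesic Seifert surface if and only if it is a pretzel knot $P(m,m,\dots,m)$ or one of the knots $K(p,q;m)$. Every such surface is orientable and free.
\end{thm}

\begin{proof}
In both families, the preimage of $D$ is a Seifert surface covering a disk with two cone points. When the knot is hyperbolic, this surface is totally geodesic by \cite{AS}. Its complement covers a rational tangle, and so is a handlebody.

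Conversely, let $S$ be semifree, with $\Lambda\subset\Delta(p,q)$. By Lemma \ref{semifree} and Theorem \ref{extend}, $S$ is free and $G=\Delta/\Lambda$ acts on $(S^3,K)$. Since $\Delta=\Lambda\langle a,b\rangle$, the group $G$ is dihedral. Its subgroup $G^+=\langle ab\rangle$ is cyclic of index two. Let $n$ be the order of $G^+$.

Because $\Lambda$ is torsion-free, $c$, $ac$ and $cb$ have orders $2$, $p$ and $q$ in $G$. If $c$ lay in $G^+$, it would be central, and then $p=q=2$. This is impossible for a hyperbolic triangle. So $a$, $b$ and $c$ all lie outside $G^+$, and $\Delta\to G/G^+$ is the orientation character. Its kernel contains $\Lambda$. Hence $S$ is orientable.

The quotient $D=S/G^+$ is a disk with cone points of orders $p$ and $q$. Since $ac$ and $cb$ generate $G^+$, we have $n=\operatorname{lcm}(p,q)$. By the orbifold theorem \cite{BLP}, the action of $G^+$ on $S^3$ is conjugate to an orthogonal one. Its points with nontrivial stabilizer lie on two orthogonal great circles, whose stabilizers have coprime orders. If the two cone points come from the same circle, then $p=q=n$ and the singular set $C$ of $S^3/G^+\cong S^3$ is an unknot. Otherwise $p$ and $q$ are coprime, $n=pq$, and $C$ is a Hopf link.

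The complement of a neighborhood of $D$ is a ball that meets $C$ in two strands, and it is covered by a handlebody. By the equivariant loop theorem, this ball contains a disk that meets $C$ at most once and whose boundary has two endpoints of the strands on each side. The disk must miss $C$, since otherwise some sphere would meet $C$ in three points. So it separates the strands. They are unknotted, because the components of $C$ are. Thus the tangle is rational, with slope $1/m$ or $2/m$, and $K$ belongs to one of the two families.
\end{proof}

\section{Application: Alternating Knots}\label{S:alternating}

\begin{cor}
If a hyperbolic alternating knot has a triangular totally geodesic Seifert surface $S$, then $S$ is orientable and the knot belongs to one of the two families of Theorem \ref{classify}.
\end{cor}

\begin{proof}
It suffices to show that $S$ is semifree. Suppose not, and push $K$ slightly into the interior of $H$. The curve $\partial S$ is not conjugate into a proper free factor of $\pi_1(S)=\pi_1(H)$. So $\partial H$ is incompressible in $H-K$, and hence in $S^3-K$. By Menasco's meridian lemma \cite{Menasco}, some properly embedded disk in $H$ meets $K$ exactly once. But $K$ bounds a copy of $S$ in $H$, so it is zero in $H_1(H;\ZZ/2)$. This is a contradiction.
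\end{proof}

\end{document}
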